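\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\def\cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\e{\operatorname{e}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\gr{\operatorname{gr}}
\def\grade{\operatorname{grade}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\len{\operatorname{length}}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\q{\mathfrak{q}}
\def\res{\operatorname{\mathsf{res}}}
\def\s{\mathsf{S}}
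\def\ss{\mathrm{S}}
\def\Syz{\mathsf{Syz}}
\def\syz{\Omega}
\def\tf{\mathsf{TF}}
\def\tr{\operatorname{\mathsf{Tr}}}
\def\X{\mathcal{X}}
\def\xx{\boldsymbol{x}}

\begin{document}
\title[Short proofs on $n$-torsionfree modules]{Short proofs of three theorems on $n$-torsionfree modules and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian local ring of depth $t$ with residue field $k$.
Dey and Takahashi characterized the Gorenstein property of $R$ by closedness properties of the categories of $n$-torsionfree modules and $n$-syzygy modules.
We deduce their characterizations from the left exactness of $\Ext_R^t(k,-)$ on modules of depth at least $t$.
We also give short proofs of their theorems on Serre's condition $(\ss_n)$ and on totally reflexive modules.
No classification of resolving subcategories is used.
\end{abstract}
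\maketitle

\section{Introduction}

An $n$-torsionfree module in the sense of Auslander and Bridger \cite{AB} is an $n$th syzygy, and over a ring satisfying Serre's condition $(\ss_n)$ an $n$th syzygy satisfies $(\ss_n)$.
How far these three properties are from each other depends on where the ring is Gorenstein; see \cite{AB,GT,MTT}.
Dey and Takahashi \cite{DT} studied the corresponding subcategories $\tf_n(R)$, $\Syz_n(R)$ and $\s_n(R)$ of the category $\mod R$ of finitely generated $R$-modules.

This paper gives simpler proofs of the three main theorems of \cite{DT}, in full and with the same numbering.
In their statements $(R,\m,k)$ is a commutative noetherian local ring of dimension $d$ and depth $t$.
The first theorem computes the resolving closure $\res\tf_n(R)$.

\begin{thm}[Dey--Takahashi]\label{A}
Let $n\ge0$, and suppose that $R$ satisfies $(\ss_n)$.
Then $\res\tf_n(R)=\s_n(R)$ in each of the following cases.
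\begin{enumerate}[\rm(1)]
\item
$R_\p$ is Gorenstein whenever $\height\p\le n-2$.
\item
$n\le d+1$, the ring $R_\p$ is Cohen--Macaulay of minimal multiplicity for all primes $\p\ne\m$, and whenever $R_\p$ is singular, some $G\in\tf_n(R)$ has $\pd G_\p=\infty$.
\end{enumerate}
\end{thm}

The original proof rests on Takahashi's classification of dominant resolving subcategories \cite{T4}.
It also needs the main theorem of \cite{MTT} and a construction of modules with prescribed nonfree locus and depths.
We replace the classification by one induction on dimension (Proposition \ref{member}), and then treat both cases with the modules $\syz^n(R/\p)$.

The second theorem is our principal concern.

\begin{thm}[Dey--Takahashi]\label{B}
Each of the conditions below implies all the others.
\begin{enumerate}[\rm(1)]
\item
$R$ is Gorenstein.
\item
$\syz^nk\in\tf_{t+2}(R)$ for some $n\ge t+1$.
\item
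$\tf_{t+1}(R)$ is closed under extensions.
\item
$\Syz_n(R)$ is closed under extensions for some $n\ge t+1$.
\item
$R$ is Cohen--Macaulay and $\syz^tk\in\Syz_{t+2}(R)$.
\item
$R$ is Cohen--Macaulay and $\Syz_{t+2}(R)$ is closed under direct summands.
\end{enumerate}
\end{thm}

In \cite{DT} this is assembled from four separate results.
They involve the theorems of Ma\c{s}ek \cite{M} and Dutta \cite{D}, a decomposition theorem for syzygies of $k$ \cite{T1}, and a diagram chase with transposes.
Here one observation serves for all the conditions.
The functor $\Ext_R^t(k,-)$ is left exact on modules of depth at least $t$, and on free modules it is a direct sum of $r$ copies of $k\otimes_R-$, where $r$ is the type of $R$.
Applied to one step of a free resolution, this shows that certain extensions split, which handles (2), (3) and (4).
Applied to two steps, it shows that a certain dimension is divisible by $r$, which handles (5) and (6).
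The splitting also gives the first two cases of the third theorem.

\begin{thm}[Dey--Takahashi]\label{C}
Every $n$-torsionfree $R$-module is totally reflexive in each of the following cases.
\begin{enumerate}[\rm(1)]
\item
$n\ge t+2$ and $\tf_n(R)$ is closed under syzygies.
\item
$n\ge t+1$ and $\tf_n(R)$ is closed under extensions.
\item
$n\ge1$ and $\tf_n(R)=\tf_{n+1}(R)$.
\end{enumerate}
\end{thm}

The closest later work is Otake's.
In \cite{O1} he refines the results on $\syz^tk$, quoting \cite{DT} for the step from (5) to type one.
In \cite[Section 4]{O2} he works over a two-sided noetherian ring of finite little finitistic dimension.
He shows that, for large $n$, an extension of an $n$-torsionfree module by a projective one is $n$-torsionfree only if it splits, and he recovers several results of \cite{DT} from this.
We claim no priority for this splitting phenomenon, and our comparison is with that statement, not with its proof.
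The form used here, Proposition \ref{key}(1), assumes no torsionfreeness, so syzygy modules need not first be shown to be torsionfree.
Other borrowed ideas are credited where they occur.
Beyond the definitions, the proofs use only textbook material: basic facts from \cite{BH} and, once, dualizing complexes.

Section 2 fixes notation and proves two lemmas.
Theorem \ref{A} is proved in Section 3.
Sections 4 and 5, which do not depend on Section 3, contain the proofs of Theorems \ref{B} and \ref{C}.

\section{Preliminaries}

This section collects the definitions and the elementary facts needed later.

\begin{conv}
Rings are commutative noetherian, modules are finitely generated, and subcategories are full and closed under isomorphism.
The zero module has infinite depth and grade.
We put $(-)^*=\Hom_R(-,R)$, and write $M\approx N$ if $M$ and $N$ become isomorphic after adding projective modules.
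When $R$ is local, $\m$, $k$ and $t$ denote its maximal ideal, residue field and depth, and $r=\dim_k\Ext_R^t(k,R)\ge1$ is its type.
\end{conv}

\begin{dfn}
\begin{enumerate}[(1)]
\item
Let $F$ be a free resolution of $M$, chosen minimal when $R$ is local.
Put $\syz^iM=\cok(F_{i+1}\to F_i)$ and $\tr M=\cok(F_0^*\to F_1^*)$.
These are well defined up to $\approx$, and $\tr\tr M\approx M$.
\item
We write $M\in\Syz_n(R)$ if there is an exact sequence $0\to M\to P_{n-1}\to\cdots\to P_0$ with all $P_i$ projective.
We write $M\in\tf_n(R)$ if $\Ext_R^i(\tr M,R)=0$ for $1\le i\le n$.
We write $M\in\s_n(R)$ if $\depth M_\p\ge\min\{n,\height\p\}$ for all primes $\p$.
The module $M$ is \emph{totally reflexive} if $\Ext_R^{>0}(M\oplus\tr M,R)=0$.
\item
A subcategory of $\mod R$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies.
It is then closed under $\approx$ and under kernels of epimorphisms.
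The smallest resolving subcategory containing $\X$ is denoted by $\res\X$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{basic}
\begin{enumerate}[(1)]
\item
By the horseshoe lemma, an exact sequence $0\to A\to B\to C\to0$ yields, up to projective summands, exact sequences
$$
0\to\syz^iA\to\syz^iB\to\syz^iC\to0,\qquad
0\to\syz^{i+1}B\to\syz^{i+1}C\to\syz^iA\to0.
$$
In particular, over a local ring, a resolving subcategory containing $\syz^sk$ contains $\syz^iL$ for all $i\ge s$ and all $L$ of finite length.
\item
A module $M$ is $1$-torsionfree if and only if it embeds in a projective module.
Generators of $M^*$ then give an exact sequence $0\to M\to P\to C\to0$ with $P$ projective and $\Ext_R^1(C,R)=0$.
For any sequence of this form one has $\tr C\approx\syz\tr M$.
Hence \emph{$M\in\tf_{n+1}(R)$ if and only if such a sequence exists with $C\in\tf_n(R)$}.
\item
It follows that $\tf_n(R)\subseteq\Syz_n(R)$.
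Over a local ring, the modules in $\Syz_n(R)$ have depth at least $\min\{n,t\}$ by the depth lemma.
\end{enumerate}
\end{rem}

The first lemma is part of \cite[Proposition (2.26)]{AB}; we include its proof.

\begin{lem}\label{grade}
If $\grade\Ext_R^i(N,R)\ge i-1$ for $1\le i\le n$, then $\syz^nN\in\tf_n(R)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Put $T_i=\tr\syz^iN$.
Dualizing a free resolution $F$ of $N$ gives exact sequences
$$
0\to\Ext_R^n(N,R)\to T_{n-1}\to B\to0,\qquad0\to B\to F_{n+1}^*\to T_n\to0.
$$
For $1\le j\le n-1$, the first sequence, the grade condition and the induction hypothesis give $\Ext_R^j(B,R)=0$.
The second then gives $\Ext_R^{j+1}(T_n,R)=0$.
Also $\Ext_R^1(T_n,R)=0$, since $\syz^nN$ embeds in a free module.
\end{proof}

The sequences in the next proof are taken from \cite[Section 4]{DT}.

\begin{lem}\label{socle}
Let $R$ be local.
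\begin{enumerate}[\rm(1)]
\item
Both $\syz^{t+1}k$ and $(\syz^tk)^{\oplus r}$ belong to $\Syz_{t+2}(R)$.
\item
If $R$ is Cohen--Macaulay, then $\syz^tk\in\res\syz^nk$ for all $n\ge t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline R$ be the quotient of $R$ by a maximal regular sequence.
It has projective dimension $t$ and socle $k^{\oplus r}$, so there are exact sequences
$$
0\to k\to\overline R\to C\to0,\qquad0\to k^{\oplus r}\to\overline R\to\overline R^{\oplus e}\to L\to0,
$$
where the map $\overline R\to\overline R^{\oplus e}$ is given by generators of $\m$.
The horseshoe lemma turns them into exact sequences
$$
0\to\syz^tk\to F\to\syz^tC\to0,\qquad0\to(\syz^tk)^{\oplus r}\to F'\to F''\to\syz^tL\to0
$$
with $F,F',F''$ free.
This proves (1), and shows that $\syz^jk\approx\syz^{j+1}C$ for $j\ge t$.
If $R$ is Cohen--Macaulay, then $C$ has finite length, so $\syz^jk\in\res\syz^{j+1}k$.
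This proves (2).
\end{proof}

\section{Local depths and membership in a resolving subcategory}

In this section we prove a criterion for a module to lie in a resolving subcategory $\X$ of $\mod R$, and deduce Theorem \ref{A}.
For a prime $\p$, let $\X_\p\subseteq\mod R_\p$ consist of the direct summands of the modules $X_\p$ with $X\in\X$.
Let $I(M)$ be the set of $x\in R$ such that multiplication by $x$ on $M$ factors through a module in $\X$.
This is an ideal, and $I(M)=R$ if and only if $M\in\X$.
We first record how these notions localize; compare \cite[Section 3]{DaT}.

\begin{lem}\label{loc}
The subcategory $\X_\p$ is resolving, and $M_\p\in\X_\p$ if and only if $I(M)\not\subseteq\p$.
\end{lem}

\begin{proof}
For the first assertion, only closedness under extensions needs comment.
After adding split sequences, we may assume that the end terms are $X_\p$ and $Y_\p$ with $X,Y\in\X$.
Every element of $\Ext_R^1(Y,X)_\p$ is a unit multiple of one defined over $R$, so the middle term is the localization of a module in $\X$.
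For the second assertion, maps $M_\p\to X_\p\to M_\p$ composing to the identity yield an element of $I(M)\setminus\p$ on clearing denominators.
The converse is clear.
\end{proof}

The criterion below is a form of Takahashi's theorem \cite{T4}, which extends work of Dao and Takahashi \cite{DaT}.
Twisting a syzygy sequence by a ring element, as we do in the proof, is a device familiar from \cite{T2}.

\begin{prop}\label{member}
Let $M$ be an $R$-module.
Suppose that for each prime $\p$ there is an integer $0\le s\le\depth M_\p$ with $\syz^s\kappa(\p)\in\X_\p$.
Then $M\in\X$.
\end{prop}

\begin{proof}
If $M\notin\X$, localize at a minimal prime of $I(M)$.
By Lemma \ref{loc}, it is thus enough to treat the case where $R$ is local, $\syz^sk\in\X$, $\depth M\ge s$, and $M_\q\in\X_\q$ for all $\q\ne\m$.
This is the case $N=M$, $i=0$ of the following claim.
\begin{quote}
Let $A=\syz^iN$, where $i+\depth N\ge s$.
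If $A_\q\in\X_\q$ for all $\q\ne\m$, then $A\in\X$.
\end{quote}
We prove the claim by induction on $\dim N$; it is trivial for $N=0$.
If $\depth N=0$, then $i\ge s$, so $\syz^i\Gamma_\m(N)\in\X$, and by Remark \ref{basic}(1) we may replace $N$ with $N/\Gamma_\m(N)$.
So assume that $N\ne0$ and $\depth N>0$.
By Lemma \ref{loc} the ideal $I(A)$ contains a power of $\m$, and hence an $N$-regular element $x\in\m$.

Let $F$ be the minimal free resolution of $N$ and $\pi\colon F_i\to A$ the natural surjection.
Define $K$ by the exact sequence
$$
0\to K\to A\oplus F_i\xrightarrow{(x,\pi)}A\to0.
$$
The mapping cone of $x\colon F\to F$ resolves $N/xN$, and its $(i+1)$st syzygy is $K$.
Indeed, for $i\ge1$ its cycles of degree $i$ are the pairs $(u,p)\in F_{i-1}\oplus F_i$ with $u\in A$ and $xu+\pi(p)=0$, and for $i=0$ we have $K\cong\pi^{-1}(xN)$.
(The cases $i=0,1$ use that $x$ is $N$-regular.)
The displayed sequence shows that $K_\q\in\X_\q$ for $\q\ne\m$.
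So the induction hypothesis, applied to $N/xN$ and $i+1$, gives $K\in\X$.

Factor $x$ as $A\xrightarrow{a}X\xrightarrow{b}A$ with $X\in\X$.
Pulling the sequence back along $b$, we see that
$$
E=\{(u,p,v)\in A\oplus F_i\oplus X\mid xu+\pi(p)=b(v)\}
$$
is an extension of $X$ by $K$, and so $E\in\X$.
The projection $E\to A$ has the section $u\mapsto(u,0,a(u))$.
Hence $A\in\X$.
\end{proof}

For case (2) of Theorem \ref{A} we need one more lemma.
For an infinite residue field, both the statement and the idea are those of \cite[Proposition 5.2]{T3}.

\begin{lem}\label{mm}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ and of minimal multiplicity, that is, $\e(R)=\edim R-d+1$.
If $\X$ contains a module $G$ with $\pd G=\infty$, then $\syz^dk\in\X$.
\end{lem}

\begin{proof}
There is a local $R$-algebra $S$, free of finite rank over $R$, whose maximal ideal is $\n=\m S$ and has a reduction generated by a system of parameters $\xx=x_1,\dots,x_d$.
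If $k$ is infinite, take $S=R$.
Otherwise $\gr_\m R$ acquires a linear system of parameters over some finite field $k[T]/(\overline f)$, and we take $S=R[T]/(f)$ with $f$ a monic lift of $\overline f$.
The ring $S$ is Cohen--Macaulay of minimal multiplicity, so
$$
\len S/(\xx)=\e(S)=\edim S-d+1\le\len S/((\xx)+\n^2).
$$
Thus $\n^2\subseteq(\xx)$.

Put $L=S\otimes_R\syz^{d+1}G$ and $L_j=L/(x_1,\dots,x_j)L$.
The module $L\ne0$ is the minimal first syzygy of the maximal Cohen--Macaulay $S$-module $S\otimes_R\syz^dG$.
Hence $L_d$ embeds in $\n F/\xx F$ for a free $S$-module $F$, and so $L_d$ is a nonzero $k$-vector space.
As an $R$-module, $L$ belongs to $\X$.
The sequences $0\to L_{j-1}\to L_{j-1}\to L_j\to0$ and Remark \ref{basic}(1) show inductively that $\syz_R^jL_j\in\X$.
For $j=d$ this gives $\syz_R^dk\in\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\X=\res\tf_n(R)$.
Since $R$ satisfies $(\ss_n)$, the depth lemma shows that $\s_n(R)$ is resolving and contains $\tf_n(R)$, and hence $\X$.
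For the reverse inclusion, let $\p$ be a prime of height $h$ and put $s=\min\{n,h\}$.
By Proposition \ref{member}, it suffices to show that $\syz^s\kappa(\p)\in\X_\p$.

Suppose that $h\ge n-1$ or that (1) holds.
For $1\le i\le n$, every prime $\q$ in the support of $\Ext_R^i(R/\p,R)$ has height at least $i-1$.
In the first case this is because $\q\supseteq\p$.
In the second, it is because $R_\q$ would otherwise be Gorenstein of dimension less than $i$.
By $(\ss_n)$ we get $\depth R_\q\ge i-1$, so $\grade\Ext_R^i(R/\p,R)\ge i-1$.
Lemma \ref{grade} gives $\syz^n(R/\p)\in\X$, and so $\syz^n\kappa(\p)\in\X_\p$.
If $h\ge n$, we are done.
If $h<n$, then $R_\p$ is Cohen--Macaulay, and Lemma \ref{socle}(2) gives $\syz^h\kappa(\p)\in\X_\p$.

It remains to treat the case where $h\le n-2$ and (2) holds.
Then $h<d$, so $R_\p$ is Cohen--Macaulay of minimal multiplicity.
If $R_\p$ is regular, then $\syz^h\kappa(\p)$ is free.
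If not, Lemma \ref{mm} applies to $\X_\p$.
\end{proof}

\section{The functor $\Ext_R^t(k,-)$ and the Gorenstein property}

In this section $R$ is local, and we put $H=\Ext_R^t(k,-)$.
We use two properties of $H$.
\begin{enumerate}[(a)]
\item
If $0\to A\to B\to C\to0$ is exact and $\depth C\ge t$, then $0\to H(A)\to H(B)\to H(C)$ is exact, because $\Ext_R^{t-1}(k,C)=0$.
\item
If $\phi$ is a homomorphism of free modules, then $H(\phi)\cong(k\otimes_R\phi)^{\oplus r}$, because $H$ is $R$-linear and $H(R)\cong k^{\oplus r}$.
\end{enumerate}
Property (b) also appears, for minimal maps, in \cite[Section 4]{DT}, where it is used in part to count socles modulo $r$.
The next proposition is the core of the proof of Theorem \ref{B}.

\begin{prop}\label{key}
\begin{enumerate}[\rm(1)]
\item
An exact sequence $0\to P\to E\to M\to0$ splits if $P$ is free, $E\in\Syz_{t+1}(R)$ and $\depth M\ge t$.
\item
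If $M\in\Syz_{t+2}(R)$, then $r$ divides $\dim_kH(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $E$ in a free module $F$ with $\depth F/E\ge t$, and let $\phi$ be the composite $P\to E\to F$.
By (a), $H(\phi)$ is injective, and by (b), so is $k\otimes_R\phi$.
Hence $\phi$ has a left inverse, and therefore so does $P\to E$.

(2) Write $M=\Ker\phi$, where $\phi$ is a map of free modules whose image and cokernel have depth at least $t$.
By (a) and (b), $H(M)\cong\Ker H(\phi)\cong\Ker(k\otimes_R\phi)^{\oplus r}$.
\end{proof}

We shall apply the first assertion through the following vanishing criterion.

\begin{cor}\label{van}
Let $M$ be a module of depth at least $t$.
Then $\Ext_R^1(M,R)=0$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item
$M$ and $R$ lie in a subcategory of $\Syz_{t+1}(R)$ that is closed under extensions in $\mod R$.
\item
$\syz M\in\tf_{t+2}(R)$.
\end{enumerate}
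\end{cor}

\begin{proof}
(1) Every extension of $M$ by $R$ splits by Proposition \ref{key}(1).

(2) Take exact sequences $0\to\syz M\to F\to M\to0$ and $0\to\syz M\to P\to C\to0$ with $F,P$ free, $\Ext_R^1(C,R)=0$ and $C\in\tf_{t+1}(R)$; see Remark \ref{basic}(2).
The pushout $E$ of the two embeddings of $\syz M$ fits into exact sequences
$$
0\to F\to E\to C\to0,\qquad0\to P\to E\to M\to0.
$$
The first splits, so $E\in\Syz_{t+1}(R)$ and $\Ext_R^1(E,R)=0$.
By Proposition \ref{key}(1), $M$ is a direct summand of $E$.
\end{proof}

To apply the second assertion we need a congruence.
Its proof uses the classical splitting of $\m/x\m$, which also underlies the decomposition theorem of \cite{T1}.

\begin{lem}\label{one}
One has $\dim_kH(\syz^tk)\equiv1\pmod r$.
\end{lem}

\begin{proof}
We use induction on $t$; for $t=0$ we have $H(k)=k$.
For $t>0$, choose an $R$-regular element $x\in\m\setminus\m^2$.
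The ring $S=R/(x)$ has depth $t-1$ and type $r$.
The submodule $(x)/x\m\cong k$ of $\m/x\m$ maps injectively to $\m/\m^2$, so it is a direct summand, and $\m/x\m\cong k\oplus\syz_Sk$.
The minimal free resolution of $\m$ reduces modulo $x$ to that of $\m/x\m$.
Hence $S\otimes_R\syz_R^tk\cong\syz_S^{t-1}k\oplus\syz_S^tk$, and Rees's lemma \cite[Lemma 3.1.16]{BH} gives
$$
H(\syz_R^tk)\cong\Ext_S^{t-1}(k,\syz_S^{t-1}k)\oplus\Ext_S^{t-1}(k,\syz_S^tk).
$$
The first summand has dimension $1$ modulo $r$ by induction.
The second has dimension $0$ modulo $r$ by Lemma \ref{socle}(1) and Proposition \ref{key}(2), applied to $S$.
\end{proof}

Recall that $R$ is Gorenstein if and only if $\Ext_R^i(k,R)=0$ for $i\gg0$.
Condition (2) of Theorem \ref{B} requires the following classical sharpening \cite{FFGR,R}, as it does in \cite{DT}.
We recall the standard argument.

\begin{lem}\label{gap}
If $\Ext_R^n(k,R)=0$ for some $n>t$, then $R$ is Gorenstein.
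\end{lem}

\begin{proof}
We may assume that $R$ is complete.
Let $D$ be the minimal free resolution of a normalized dualizing complex, so that $D_i$ has rank $\dim_k\Ext_R^i(k,R)$.
As $D_n=0$, we have $D=D_{<n}\oplus D_{>n}$.
The endomorphism ring of $D$ in the derived category is the local ring $R$.
So one of the two summands is acyclic, and hence zero by minimality.
Since $D_t\ne0$, we get $D_{>n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that (1) holds.
Then maximal Cohen--Macaulay modules are totally reflexive \cite[Theorem 3.3.10]{BH}.
So for $n\ge t$, both $\tf_n(R)$ and $\Syz_n(R)$ equal the category of modules of depth at least $t$.
This gives (2)--(6).

(2)$\Rightarrow$(1):
Corollary \ref{van}(2) for $M=\syz^{n-1}k$ gives $\Ext_R^n(k,R)=0$.
Apply Lemma \ref{gap}.

(3)$\Rightarrow$(1) and (4)$\Rightarrow$(1):
In either case the subcategory contains $R$, lies in $\Syz_{t+1}(R)$, and contains $\syz^mk$ for $m\gg0$.
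For $\tf_{t+1}(R)$ the last point is Lemma \ref{grade} with $N=\syz^{m-t-1}k$, since $k$-vector spaces have grade at least $t$.
Corollary \ref{van}(1) now gives $\Ext_R^{m+1}(k,R)=0$ for $m\gg0$.

(6)$\Rightarrow$(5):
By Lemma \ref{socle}(1), $\syz^tk$ is a direct summand of a module in $\Syz_{t+2}(R)$.

(5)$\Rightarrow$(1):
Proposition \ref{key}(2) and Lemma \ref{one} give $0\equiv1\pmod r$.
So $R$ is Cohen--Macaulay of type one, that is, Gorenstein.
\end{proof}

\begin{rem}
The Cohen--Macaulay hypothesis enters only in the last sentence.
Together with Lemma \ref{socle}(1), the argument thus also proves \cite[Theorem 4.5(1)]{DT}: for any local ring, $\syz^tk\in\Syz_{t+2}(R)$ if and only if $r=1$.
\end{rem}

\section{From closedness properties to total reflexivity}

Theorem \ref{C} now follows quickly.
The opening reduction is the same as in \cite[Proposition 5.1]{DT}.

\begin{proof}[Proof of Theorem \ref{C}]
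It suffices to show that $\Ext_R^{>0}(M,R)=0$ for every $M\in\tf_n(R)$.
Indeed, $\tr M$ then lies in $\tf_n(R)$ too, so that $\Ext_R^{>0}(\tr M,R)=0$.

(1) For each $i\ge0$, both $\syz^iM$ and $\syz^{i+1}M$ lie in $\tf_n(R)\subseteq\tf_{t+2}(R)$.
Corollary \ref{van}(2) gives $\Ext_R^{i+1}(M,R)=0$.

(2) Corollary \ref{van}(1) gives $\Ext_R^1(M,R)=0$.
By Remark \ref{basic}(2) we get $\syz M\in\tf_{n+1}(R)\subseteq\tf_n(R)$, and we can repeat the argument with $\syz M$.

(3) Applying Remark \ref{basic}(2) $n$ times, write $M\approx\syz^nN$ with $\Ext_R^i(N,R)=0$ for $1\le i\le n$.
Then $\tr N\in\tf_n(R)=\tf_{n+1}(R)$, so $\Ext_R^{n+1}(N,R)=0$.
Thus $\syz N$ satisfies the same vanishing condition as $N$.
By induction $\Ext_R^{>0}(N,R)=0$, and hence $\Ext_R^{>0}(M,R)=0$.
\end{proof}

\end{document}
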